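\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\begin{document}

\title{Length of the loop-erased walk for one-dimensional symmetric random walks with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The loop-erasure of a symmetric random walk on $\bZ$, stopped on leaving $[-R,R]$, is studied for a class of recurrent walks with long jumps. For the marginal step law $p(x)\asymp|x|^{-3}$, its expected length is proved to be of order $R/\log R$. For $p(x)\asymp|x|^{-1-\alpha}$ with $\alpha$ slightly below $2$, the upper and lower growth exponents exceed $\alpha-1$ by an amount of exact order $(2-\alpha)^2$. Both results follow from a general two-sided estimate, which also gives a necessary and sufficient condition for the length to be comparable with the effective resistance.
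\end{abstract}

\section{Introduction}

Lawler \cite{L80} introduced the loop-erased random walk, the self-avoiding path obtained by deleting the loops of a random walk in the order of their appearance. A basic problem is to find how many steps this path needs to travel a distance $R$. For the simple random walk, the growth exponent equals $5/4$ in two dimensions (Kenyon \cite{Ke}; see also Masson \cite{Ma}), and it is known to exist in three dimensions (Shiraishi \cite{Sh}, building on Kozma \cite{Ko}). In four dimensions there is a logarithmic correction, which was found by Lawler \cite{L95}.

On $\bZ$ the problem is trivial for the simple random walk, but not for a walk with long jumps. Xiao--Pan--Fan--Deng \cite{XPFD} have recently simulated the model with step law $p(x)\asymp|x|^{-1-\alpha}$. Their data indicate that the growth exponent moves continuously to its short-range value $1$, that this value is reached at $\alpha=2$, and that a logarithmic correction appears there. We know of no proof of any of these statements. Here we determine the correction at $\alpha=2$, and the behavior of the exponent as $\alpha\uparrow2$.

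Let $(S_n)$ be a random walk on $\bZ$ whose step $X$ has a symmetric law $p$ and characteristic function $\varphi$. We write $P_x$ for its law when $S_0=x$. For an integer $R\ge1$, let $\gamma_R$ be the loop-erasure of the walk started at $0$ and stopped on leaving $[-R,R]$. Its number of steps $|\gamma_R|$ equals the number of its points in $[-R,R]$. For $x\ge1$ we put
\begin{align}
L(x)=E[\min\{X^2,x^2\}],\qquad
\eps(x)=\frac{x^2P(|X|>x)}{L(x)},\qquad
I(x)=\int_1^x\eps(y)^2\frac{\d y}{y}.
\end{align}
Then $0\le\eps\le1$ and
\begin{align}
\log L(x)=\log L(1)+2\int_1^x\eps(y)\frac{\d y}{y}. \label{eq:logL}
\end{align}

For the walks considered below, the effective resistance between $0$ and the complement of $[-R,R]$ is of order $R/L(R)$. By Kirchhoff's theorem, the current through an edge is the probability that $\gamma_R$ crosses it in one direction minus the probability that $\gamma_R$ crosses it in the other. If $p(1)>0$, this shows that $E|\gamma_R|$ is at least of order $R/L(R)$. The difficulty lies in the upper bound, where the two probabilities have to be added.

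\subsection*{Main theorems}

We work under the following conditions, in which $K\ge1$ and $0<\delta<1$ are constants:
\begin{quote}
{\bf (A1)} $1-\varphi(t)\ge t^2/K$ for $|t|\le\pi$;\\
{\bf (A2)} $L(\lambda x)\le K\lambda^{\delta}L(x)$ for $x\ge1$ and $\lambda\ge1$.
\end{quote}
Together they are called {\bf (A)}. Every irreducible symmetric walk satisfies {\bf (A1)} for some $K$. Condition {\bf (A2)} holds for some $K$ and $\delta$ whenever $p$ is attracted to a stable law of index $\alpha\in(1,2]$, because $L$ then varies regularly with index $2-\alpha$. No pointwise regularity of $p$ is required.

\begin{theorem}[One-point function]\label{thm:one}
Assume {\bf (A)}. There are constants $c,C>0$, depending only on $K$ and $\delta$, such that
\begin{align*}
c\,\frac{\e^{cI(|z|)}}{L(|z|)}\le P(z\in\gamma_R)\le C\,\frac{\e^{CI(|z|)}}{L(|z|)},
\qquad z\in\bZ,\ C\le|z|\le cR .
\end{align*}
\end{theorem}

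\begin{theorem}[Expected length]\label{thm:length}
Assume {\bf (A)}. There are constants $c,C>0$, depending only on $K$ and $\delta$, such that
\begin{align*}
c\,\frac{R}{L(R)}\,\e^{cI(R)}\le E|\gamma_R|\le C\,\frac{R}{L(R)}\,\e^{CI(R)},\qquad R\ge1 .
\end{align*}
\end{theorem}

The point of these estimates is that $I$ involves the square of $\eps$, whereas \eqref{eq:logL} involves its first power. They have the following consequences.

\begin{corollary}[Integral test]\label{cor:test}
Assume {\bf (A)}. Then
\begin{align*}
E|\gamma_R|\asymp\frac{R}{L(R)}\qquad\text{if and only if}\qquad\int_1^\infty\eps(x)^2\frac{\d x}{x}<\infty .
\end{align*}
In particular, $E|\gamma_R|\asymp R$ if $p$ has finite variance. If $p$ has infinite variance and is attracted to the normal law, then $E|\gamma_R|=R\,L(R)^{-1+o(1)}$.
\end{corollary}

\begin{corollary}[The marginal exponent]\label{cor:marginal}
Let $p(x)\asymp|x|^{-3}$ for $x\ne0$. Then, as $R\to\infty$,
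\begin{align*}
E|\gamma_R|\asymp\frac{R}{\log R},
\end{align*}
and $P(z\in\gamma_R)\asymp1/\log|z|$ in the range of Theorem \ref{thm:one}.
\end{corollary}

\begin{corollary}[Expansion at the marginal exponent]\label{cor:expansion}
For every $M\ge1$ there are $c,C>0$ with the following property. If $3/2\le\alpha<2$ and $M^{-1}\le|x|^{1+\alpha}p(x)\le M$ for $x\neq0$, then
\begin{align*}
\alpha-1+c(2-\alpha)^2&\le\liminf_{R\to\infty}\frac{\log E|\gamma_R|}{\log R}\\
&\le\limsup_{R\to\infty}\frac{\log E|\gamma_R|}{\log R}\le\alpha-1+C(2-\alpha)^2 .
\end{align*}
\end{corollary}

Thus the growth is linear for $\alpha>2$, loses one logarithm at $\alpha=2$, and loses a power of $R$ just below $\alpha=2$.

We indicate where the square comes from. A point lies on $\gamma_R$, roughly speaking, when two walks issued from it do not meet. They certainly do not meet if they stay on opposite half-lines, and this gives the factor $1/L$. At scale $x$, a walk conditioned to avoid its starting point jumps over that point with probability of order $\eps(x)$. After such a jump the two walks are on the same side. They then soon meet, unless a second jump separates them again. The jumps therefore have to come in pairs.

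\begin{example}
Let $0<b<1$ and $p(x)\asymp|x|^{-3}\exp\{(\log|x|)^b\}$ for $x\ne0$. The law $p$ is attracted to the normal law, and $\eps(x)\asymp(\log x)^{b-1}$ for large $x$. Hence the expected length is comparable with the effective resistance exactly when $b<1/2$. For $b=1/2$ their ratio lies between two positive powers of $\log R$.
\end{example}

Section \ref{sec:rw} collects estimates for the random walk, and Section \ref{sec:lerw} expresses the one-point function through two independent walks. Section \ref{sec:key} contains the lemmas on big steps. The upper and lower bounds are obtained in Sections \ref{sec:upper} and \ref{sec:lower}. The theorems and their corollaries are deduced in Section \ref{sec:proofs}.

\subsection*{Remarks}

\begin{remark}
The reduction of the one-point function to a non-intersection probability is standard; see \cite{L80,Ma}. We obtain it from Wilson's algorithm \cite{Wi}. The weight $Q_w$ of Section \ref{sec:key} extends the law of the walk conditioned to stay positive (see Bertoin--Doney \cite{BD}) to paths which change sign.
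\end{remark}

\begin{remark}
The estimates of Section \ref{sec:rw} are of a known type. For L\'evy processes, see Kwa\'snicki--Ma{\l}ecki--Ryznar \cite{KMR}, whose use of the Poisson integral we follow, Bogdan--Grzywny--Ryznar \cite{BGR} and Grzywny--Ryznar \cite{GR}. For random walks, see Uchiyama \cite{Uc}. We include the proofs because Corollary \ref{cor:expansion} needs constants which depend only on $K$ and $\delta$.
\end{remark}

\begin{remark}
Our results concern expectations. We prove neither a limit theorem for $|\gamma_R|$ nor the equality of the upper and lower limits in Corollary \ref{cor:expansion}.
\end{remark}

\section{Preliminary facts: the random walk}\label{sec:rw}

From now on {\bf (A)} is in force. In Sections \ref{sec:rw}--\ref{sec:lower}, the constants $c,C$ and those implicit in $\asymp$ depend only on $K$ and $\delta$. A number is called \emph{dyadic} if it equals $2^j$ for an integer $j\ge0$. Intervals are understood as subsets of $\bZ$ when they serve as state spaces. We write $T_U$ and $T_U^+$ for the first times $n\ge0$ and $n\ge1$ at which $S_n\in U$. We write $\tau_U$ for the exit time of $U$, and $G_U$ for the Green function of the walk killed at $\tau_U$. Finally, $\sigma_r=\tau_{(-r,r)}$.

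\subsection{The truncated second moment}

Put
\begin{align*}
A(x)=\frac{x}{L(x)},\qquad W(x)=\frac{x}{\sqrt{L(x)}},\qquad\theta=\frac{1-\delta}{6}.
\end{align*}
Taking $t=\pi$ in {\bf (A1)} gives $L(1)=P(X\ne0)\asymp1$. Since $L$ is non-decreasing, {\bf (A2)} gives, for $1\le x\le y$,
\begin{align}
c\Big(\frac yx\Big)^{1-\delta}\le\frac{A(y)}{A(x)}\le\frac yx,\qquad
c\Big(\frac yx\Big)^{1-\delta/2}\le\frac{W(y)}{W(x)}\le\frac yx. \label{eq:scaling}
\end{align}
We have $W(s)^2=sA(s)$ and $P(|X|>s)=\eps(s)/W(s)^2$. Splitting $\{|X|>s\}$ into the events $\{2^js<|X|\le2^{j+1}s\}$, we obtain for $s\ge1$
\begin{align}
E[A(|X|);|X|>s]\le\frac Cs,\qquad
E\Big[W(|X|)\Big(\frac{|X|}s\Big)^\theta;|X|>s\Big]\le\frac C{W(s)}. \label{eq:tails}
\end{align}
Also $\eps(y)\le4\eps(x)$ for $x\le y\le2x$. Hence, with sums over dyadic $s$,
\begin{align}
c\sum_{1<s\le x}\eps(s)^2\le I(x)\le C\sum_{s\le x}\eps(s)^2 . \label{eq:Isum}
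\end{align}

\begin{lemma}\label{lem:phi}
There is a constant $\Lambda\ge1$ such that $P(0<X\le\Lambda)\ge c$. Moreover, $1-\varphi(t)\asymp t^2L(1/t)$ for $0<t\le1$, and $1-\varphi(t)\asymp1$ for $1\le t\le\pi$.
\end{lemma}

\begin{proof}
Choose $\Lambda$ with $K\Lambda^{\delta-2}\le1/2$. For $x\ge1$ we have $x^2P(|X|>\Lambda x)\le L(\Lambda x)/\Lambda^2\le L(x)/2$. Therefore
\begin{align*}
E[X^2;|X|\le\Lambda x]\ge L(x)/2\ge cL(\Lambda x).
\end{align*}
The case $x=1$ gives the first assertion. Since $1-\cos u\ge u^2/3$ for $|u|\le1$, we also get the lower bound on $1-\varphi(t)$ for $t\le1/\Lambda$. For larger $t$ it follows from {\bf (A1)}. The upper bound follows from $1-\cos u\le2\min\{u^2,1\}$.
\end{proof}

\subsection{The potential kernel}

By Lemma \ref{lem:phi}, $1/(1-\varphi)$ is not integrable, so the walk is recurrent. Its potential kernel is
\begin{align*}
a(x)=\frac1\pi\int_0^\pi\frac{1-\cos xt}{1-\varphi(t)}\d t .
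\end{align*}
We use two classical facts (see Spitzer \cite[Sections 28--30]{Sp}). First, $E[a(x+X)]=a(x)+1_{\{x=0\}}$. Second, the Green function $g=G_{\bZ\setminus\{0\}}$ is given by $g(x,y)=a(x)+a(y)-a(x-y)$. Since $g$ is symmetric and $g(x,y)\le g(y,y)$, we have
\begin{align}
g(x,y)\le2\min\{a(x),a(y)\}. \label{eq:g}
\end{align}

\begin{lemma}\label{lem:a}
For $x\ne0$ and $r\ge1$ the following assertions hold:
\\ \quad {\rm (i)} $a(x)\asymp A(|x|)$;
\\ \quad {\rm (ii)} $P_x(\sigma_r<T_0)\le CA(|x|)/A(r)$;
\\ \quad {\rm (iii)} $P_x(\sigma_r<T_0)\ge cA(|x|)/A(r)$ if $|x|\le r$;
\\ \quad {\rm (iv)} $G_{(-r,r)}(0,0)\ge cA(r)$.
\end{lemma}

\begin{proof}
(i) Let $x\ge1$. By Lemma \ref{lem:phi}, the integral over $(0,1/x)$ is comparable with $x^2\int_0^{1/x}\d t/L(1/t)\asymp A(x)$. The rest is at most $C+C\int_1^x\d y/L(y)\le CA(x)$.

(ii) Stop the non-negative martingale $a(S_{n\wedge T_0})$ at $\sigma_r$.

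(iii) Optional stopping gives $a(x)=E_x[a(S_{\sigma_r});\sigma_r<T_0]$. By \eqref{eq:g} and \eqref{eq:tails}, for $M\ge1$ the event $|S_{\sigma_r}|>(M+1)r$ contributes at most
\begin{align*}
C\sum_{|y|<r}g(x,y)\,E[A(|X|);|X|>Mr]\le Ca(x)/M .
\end{align*}
For a large constant $M$ this is at most $a(x)/2$. On the complementary event $a(S_{\sigma_r})\le CA(r)$.

(iv) The process $a(S_n)-\sum_{j<n}1_{\{S_j=0\}}$ is a martingale. By Fatou's lemma, $G_{(-r,r)}(0,0)\ge E_0[a(S_{\sigma_r})]\ge cA(r)$.
\end{proof}

By (ii) and \eqref{eq:scaling}, we can fix $\kappa\in(0,1/4]$, depending only on $K$ and $\delta$, such that
\begin{align}
P_x(T_y<\tau_{(y-\rho,y+\rho)})\ge\frac12\qquad\text{whenever }\rho>0,\ |x-y|\le\kappa\rho . \label{eq:hit}
\end{align}

\subsection{The renewal function of the ladder heights}

We recall the Wiener--Hopf factorization of a symmetric recurrent walk (see \cite[Sections 17--19]{Sp}). Define $v(k)$, $k\ge0$, by
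\begin{align}
\sum_{k\ge0}v(k)s^k=\exp\Big\{-\frac1{4\pi}\int_{-\pi}^\pi\frac{1-s^2}{|1-s\e^{it}|^2}\log(1-\varphi(t))\,\d t\Big\},\qquad0\le s<1. \label{eq:WH}
\end{align}
Then $v$ is a positive multiple of the renewal sequence of the strict ladder heights, and
\begin{align}
G_{(0,\infty)}(x,y)=\sum_{m=1}^{x\wedge y}v(x-m)v(y-m),\qquad x,y\ge1. \label{eq:Gplus}
\end{align}
Put $V(x)=\sum_{0\le k<|x|}v(k)$ for $x\in\bZ$, so that $V$ is even and $V(0)=0$. On the positive integers $V$ is non-decreasing and subadditive, and
\begin{align}
E[V(x+X);x+X>0]=V(x),\qquad x\ge1. \label{eq:Vharm}
\end{align}

\begin{lemma}\label{lem:V}
We have $V(x)\asymp W(|x|)$ for $x\neq0$.
\end{lemma}

\begin{proof}
Let $x\ge1$ and $s=\e^{-1/x}$. The Poisson kernel in \eqref{eq:WH} has mean $1$ and is at most $Cx/(1+x^2t^2)$. Lemma \ref{lem:phi} and \eqref{eq:scaling} give
\begin{align*}
\big|\log(1-\varphi(t))+2\log W(x)\big|\le C\big(1+\big|\log|xt|\big|\big).
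\end{align*}
Hence $\sum_kv(k)s^k\asymp W(x)$. This sum is at least $V(x)/\e$. By subadditivity it is at most $\sum_{n\ge0}\e^{-n}(n+1)V(x)$.
\end{proof}

\begin{lemma}\label{lem:interval}
There is a constant $r_*$ such that, for $r\ge r_*$ and $1\le x\le r\le y\le2r$,
\begin{align*}
P_x(T_y<\tau_{(0,3r)})\ge c\frac{V(x)}{W(r)},\qquad E_x[\tau_{(0,3r)}]\ge cV(x)W(r).
\end{align*}
\end{lemma}

\begin{proof}
Let $\rho=r/M$, where $M\ge2$ is a constant to be chosen, and let $r_*=M/\kappa$. Suppose first that $x<\rho$, and put $\tau=\tau_{(0,\rho)}$. By \eqref{eq:Gplus} we have $E_x[\tau]\le CV(x)W(\rho)$. By \eqref{eq:Vharm} we have $V(x)=E_x[V(S_\tau);S_\tau\ge\rho]$. In view of \eqref{eq:tails}, the event $S_\tau>r$ contributes at most
\begin{align*}
CE_x[\tau]\,E[W(|X|);|X|>r/2]\le CV(x)W(\rho)/W(r).
\end{align*}
We choose $M$ so that this is at most $V(x)/2$. Then $P_x(\rho\le S_\tau\le r)\ge cV(x)/W(r)$.

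Any integer of $[\rho,r]$ can be joined to $y$ by at most $C$ integers of $[\rho,2r]$ with spacings at most $\kappa\rho$. By \eqref{eq:hit}, the walk visits them in turn without leaving $(0,3r)$ with probability at least $c$. This proves the first bound, both for $x<\rho$ and for $x\ge\rho$.

Lemma \ref{lem:a} (iv) now gives $G_{(0,3r)}(x,y)\ge cV(x)A(r)/W(r)$. Summing over $y\in[r,2r]$ gives the second bound.
\end{proof}

\section{Preliminary facts: the loop-erased walk}\label{sec:lerw}

Fix $z$ with $0<|z|\le R$. We move $z$ to the origin and put
\begin{align*}
D=[-R-z,R-z],\qquad\zeta=-z .
\end{align*}
Let $S^1,S^2$ be independent walks from $0$, whose stopping times carry the corresponding superscripts. Let $\eta$ be the loop-erasure of $S^1[0,\tau^1_D]$.

\begin{lemma}\label{lem:formula}
We have
\begin{align}
P(z\in\gamma_R)=G_D(0,0)\,E\big[G_{D\setminus\eta}(\zeta,\zeta);\ \tau^1_D<T_0^{1,+},\ T^2_\zeta<T^{2,+}_{\eta\cup D^c}\big]. \label{eq:formula}
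\end{align}
\end{lemma}

\begin{proof}
Consider the finite network with conductances $p(x-y)$ in which $D^c$ is identified to a single root. By Wilson's theorem \cite{Wi}, its weighted random spanning tree is generated by attaching loop-erased walks to the root successively, in any order of the starting points.

Starting with $\zeta$, we see that $P(z\in\gamma_R)$ is the probability that the branch from $\zeta$ to the root contains $0$. Starting with $0$ and then $\zeta$, we see that this probability equals $E[P_\zeta(S_{T_{\eta\cup D^c}}=0)]$. We decompose at the last visit to $\zeta$ and reverse the remaining path, which gives
\begin{align*}
P_\zeta(S_{T_{\eta\cup D^c}}=0)=G_{D\setminus\eta}(\zeta,\zeta)\,P_0(T_\zeta<T^+_{\eta\cup D^c}).
\end{align*}
Both sides vanish if $\zeta\in\eta$. Finally, $\eta$ depends only on the part of $S^1[0,\tau_D^1]$ after its last visit to $0$. The law of that part is $G_D(0,0)P_0(\,\cdot\,;\tau_D<T_0^+)$.
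\end{proof}

Put $u(y)=G_D(0,0)P_y(\tau_D<T_0)=G_D(0,0)-G_D(y,0)$.

\begin{lemma}\label{lem:u}
We have $u(y)\le2a(y)$ for all $y$. If $|z|\le R/2$, then $u(y)\ge cA(|y|)$ for $0<|y|\le R$.
\end{lemma}

\begin{proof}
Since $G_D(y,y)\ge G_D(y,0)$, we have $u(y)\le G_D(0,0)+G_D(y,y)-2G_D(y,0)$. The right hand side is the effective resistance between $0$ and $y$ when $D^c$ is identified to a point. By Rayleigh's principle (see \cite[Chapter 2]{LP}), it is at most the resistance $g(y,y)=2a(y)$ in the original network.

If $|z|\le R/2$, then $(-R/2,R/2)\subset D\subset(-2R,2R)$. The lower bound follows from (iii) and (iv) of Lemma \ref{lem:a}.
\end{proof}

\section{Key lemmas}\label{sec:key}

A step from $x$ to $y$ is called \emph{big} if $|y-x|>\kappa|x|/2$, and it is called a \emph{flip} if $xy<0$. Every flip is big.

Fix $r\ge1$ and write $\sigma=\sigma_r$. For a path stopped at $\sigma$ which avoids $0$, let $N$ be its number of big steps, and put
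\begin{align*}
m=\min\Big\{r,\min_{0\le n\le\sigma}|S_n|\Big\},\qquad\Delta=\frac{|S_\sigma|}{m}\ge1 .
\end{align*}
All the moduli $|S_n|$, $n\le\sigma$, lie in $[r/\Delta,r\Delta]$. We shall use the following smoothed version of $\eps$, where $s$ runs over the dyadic numbers:
\begin{align*}
\omega(r)=r^{-\theta}+\sum_s\eps(s)\min\Big\{\frac sr,\frac rs\Big\}^\theta .
\end{align*}
Then $\omega(r)\le C$. For every dyadic $s$ we have
\begin{align}
P(|X|\ge s)\le\frac{C\omega(r)}{sA(s)}\max\Big\{\frac sr,\frac rs\Big\}^\theta. \label{eq:omega}
\end{align}
Here the term $r^{-\theta}$ covers $s=1$, and for $s\ge2$ we use $P(|X|\ge s)\le P(|X|>s/2)$.

\subsection{The weight of big steps}

For $w\ne0$ and $j=0,1,2$, put
\begin{align*}
\Phi_j(w)=E_w[V(S_\sigma)\Delta^\theta;\ \sigma<T_0,\ N\ge j],
\end{align*}
and let $\Phi_j(0)=0$. For $0\le\beta\le5\theta$, put
\begin{align*}
\Psi_\beta(s)=\begin{cases}\sqrt{L(r)}\,A(s)(r/s)^\beta,&1\le s\le r,\\ W(s)(s/r)^\theta,&s\ge r.\end{cases}
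\end{align*}
Since $5\theta<1-\delta$, it follows from \eqref{eq:scaling} that $\Psi_\beta(s)\le C\Psi_\beta(s')$ whenever $s\le2s'$.

\begin{lemma}\label{lem:Phi}
For $w\ne0$ and $j=0,1,2$, we have $\Phi_j(w)\le C\omega(r)^j\Psi_{(2j+1)\theta}(|w|)$.
\end{lemma}

\begin{proof}
If $|w|\ge r$, then $\sigma=0$ and the claim is Lemma \ref{lem:V}. Let $|w|<r$ and $m_n=\min_{i\le n}|S_i|$. For $1\le x\le b$ we have
\begin{align}
(r/x)^\theta\le C\sum_{s\le2b,\ s\text{ dyadic}}(r/s)^\theta1_{\{x\le s\}}. \label{eq:layer}
\end{align}
We apply this to $m_n$ and use the strong Markov property at the first visit to $[-s,s]$. By \eqref{eq:g} and \eqref{eq:scaling},
\begin{align}
H(w,y):=\sum_nE_w[(r/m_n)^\theta;S_n=y,\ n<\sigma\wedge T_0]\le CA(b)(r/b)^\theta,\quad b=|w|\wedge|y|. \label{eq:H}
\end{align}
In the same way, Lemma \ref{lem:a} (ii) gives
\begin{align}
E_w[(r/m)^\theta;\sigma<T_0]\le C\frac{A(|w|)}{A(r)}\Big(\frac r{|w|}\Big)^\theta. \label{eq:min}
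\end{align}

\underline{The case $j=0$}. By \eqref{eq:min}, the event $|S_\sigma|\le2r$ contributes at most $C\Psi_\theta(|w|)$. On the complementary event the last step is longer than $r$. By \eqref{eq:H} and \eqref{eq:tails}, that event contributes at most
\begin{align*}
C\sum_{0<|y|<r}H(w,y)\,E\Big[W(|X|)\Big(\frac{|X|}{r}\Big)^\theta;|X|>r\Big]
\le\frac{Cr}{W(r)}A(|w|)\Big(\frac r{|w|}\Big)^\theta=C\Psi_\theta(|w|).
\end{align*}

\underline{The cases $j=1,2$}. We argue by induction and put $\beta=(2j-1)\theta$. Suppose that the first big step is made from $S_n=y$. Then $\Delta$ is at most $r/m_n$ times the value of $\Delta$ for the path after time $n+1$. Hence
\begin{align*}
\Phi_j(w)\le\sum_{0<|y|<r}H(w,y)\,E[\Phi_{j-1}(y+X);|X|>\kappa|y|/2].
\end{align*}
On this event $|y+X|\le C|X|$. By the induction hypothesis and \eqref{eq:omega}, the last expectation is at most
\begin{align*}
C\omega(r)^j\sum_{s\ge\kappa|y|/4,\ s\text{ dyadic}}\frac{\Psi_\beta(s)}{sA(s)}\max\Big\{\frac sr,\frac rs\Big\}^\theta
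\le C\omega(r)^j\frac{\sqrt{L(r)}}{|y|}\Big(\frac r{|y|}\Big)^{\beta+\theta}.
\end{align*}
Indeed, a term with $s\le r$ equals $\sqrt{L(r)}(r/s)^{\beta+\theta}/s$. A term with $s>r$ equals $(s/r)^{2\theta}/W(s)$, and these terms add up to at most $C\sqrt{L(r)}/r$.

Finally, we sum separately over $|y|\le|w|$ and $|y|>|w|$. Since $\beta+2\theta<1-\delta$, the bound \eqref{eq:H} gives
\begin{align*}
\sum_{0<|y|<r}\frac{H(w,y)}{|y|}\Big(\frac r{|y|}\Big)^{\beta+\theta}\le CA(|w|)\Big(\frac r{|w|}\Big)^{\beta+2\theta}.
\end{align*}
This is the required estimate.
\end{proof}

\subsection{Crossing an annulus}

For $0<|w|<r$ and a non-negative functional $F$ of the path stopped at $\sigma$, define
\begin{align*}
Q_w[F]=\frac1{V(w)}E_w[F\,V(S_\sigma);\ \sigma<T_0].
\end{align*}
The total mass of $Q_w$ may exceed $1$. It is essential for us that the first estimate below carries no constant.

\begin{lemma}\label{lem:Q}
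Let $8\le B\le r$ and $r/B\le|w|<r$. Then the following assertions hold:
\\ \quad {\rm (i)} $Q_w(\text{no flip})\le1$;
\\ \quad {\rm (ii)} $Q_w[\Delta^\theta;N\ge j]\le CB^2\omega(r)^j$ for $j=0,1,2$, where $C$ does not depend on $B$;
\\ \quad {\rm (iii)} if $wy>0$ and $|w|<2r/B\le|y|\le4r/B$, then $Q_w(N=0,\ y\text{ is not visited})\le3/4$.
\end{lemma}

\begin{proof}
We may take $w>0$. Let $T=\tau_{(0,\infty)}$. By \eqref{eq:Vharm}, $V(S_n)1_{\{n<T\}}$ is a non-negative martingale, which gives (i). Assertion (ii) follows from Lemma \ref{lem:Phi}, because
\begin{align*}
\Psi_\beta(w)/W(w)=\{L(r)/L(w)\}^{1/2}(r/w)^\beta\le CB^2 .
\end{align*}

For (iii), let $\nu$ be the first time at which $S\ge y$. If no big step has occurred, then $\nu<T$ and $x=S_\nu$ lies in $[y,(1+\kappa/2)y]$. We have $(y/2,3y/2)\subset(0,r)$, so \eqref{eq:hit} gives $P_x(T_y<\sigma\wedge T)\ge1/2$. Subadditivity gives $V(x)\le2V(y)$. Stopping the martingale at $T_y\wedge\sigma$, we obtain
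\begin{align*}
E_x[V(S_\sigma);\sigma<T\wedge T_y]\le V(x)-\tfrac12V(y)\le\tfrac34V(x).
\end{align*}
Since $E_w[V(S_\nu);\nu<T]\le V(w)$, assertion (iii) follows.
\end{proof}

\section{The upper bound}\label{sec:upper}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:upper}
Let $0<|z|\le R$ and $d=\min\{|z|,R+1-|z|\}$. Then
\begin{align*}
P(z\in\gamma_R)\le\frac{C\e^{CI(d)}}{\sqrt{L(|z|)L(d)}} .
\end{align*}
\end{proposition}

We use the notation of Section \ref{sec:lerw}. Put
\begin{align*}
q=\lceil4/\theta\rceil,\qquad h=q+1,\qquad\mu=5/4 .
\end{align*}
A large constant $B\ge8$ with $B^{\theta/4}\ge\mu^2$ and a small constant $\omega_*>0$ will be fixed in Lemma \ref{lem:Z}. They depend only on $K$ and $\delta$. Let $r_k=B^k$ and $\omega_k=\omega(r_{k+1})$, and define $n\ge0$ by $r_n\le d<r_{n+1}$. Then $(-r_n,r_n)\subset D$ and $|\zeta|\ge r_n$. The integers $0\le\ell<n$ are called \emph{levels}.

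\subsection{Stages and patterns}

Consider either walk, on the event that it does not return to $0$ during the time under consideration. Write $\sigma(k)=\sigma_{r_k}$, so that $\sigma(0)=1$. For $0\le k<n$, \emph{stage $k$} is the path between the times $\sigma(k)$ and $\sigma(k+1)$. It is \emph{empty} if these times coincide. Otherwise it is a path as in Lemma \ref{lem:Q} with $r=r_{k+1}$, and we write $\Delta_k$ for its value of $\Delta$.

Stage $k$ is \emph{regular} if it is empty, or if it has no big step and $\Delta_k\le B^q$. Otherwise it is \emph{irregular}, and its \emph{radius} is
\begin{align*}
\rho_k=\max\{q,\lceil\log_B\Delta_k\rceil\}+1 .
\end{align*}
There are two further stages, which are always declared irregular. Stage $-1$ is the first step, and $\rho_{-1}=\lceil\log_B|S_1|\rceil+1$. For the walk $S^1$ only, stage $n$ is the path between $\sigma(n)$ and $\tau_D$. Its radius is $\rho_n=\lceil\log_B(r_n/m')\rceil$, where $m'$ is the minimum of $r_n$ and the moduli visited in that stage.

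A level $\ell$ is \emph{spoiled} by a walk if $|k-\ell|\le\rho_k$ for some irregular stage $k$ of that walk. The definitions give the following property:
\begin{quote}
$(*)$ Let $r_\ell\le b\le2r_\ell$, and let the walk make a step from $x$ to $y$ with $|x|<b\le|y|$. If $\ell$ is not spoiled by this walk, then the step belongs to a regular stage $k$ with $|k-\ell|\le h$. In particular, $|y|<2b$.
\end{quote}
Indeed, if the step belongs to a stage $0\le k<n$, then $b\in[r_{k+1}/\Delta_k,r_{k+1}\Delta_k]$, whence $|k-\ell|\le\log_B\Delta_k+1$. If it belongs to stage $-1$, then $\rho_{-1}\ge\ell+1$. If it belongs to stage $n$, then $\rho_n\ge n-\ell$.

For $i=1,2$, let $\xi^i_k$ be the sign of $S^i$ at time $\sigma^i(k)$, $0\le k\le n$. Let $f^i_k$ be the minimum of $2$ and the number of flips of $S^i$ in stage $k$, $0\le k<n$. The collection of all $\xi^i_k$ and $f^i_k$ is called the \emph{pattern}. A level $k$ is \emph{shared} if $\xi^1_k=\xi^2_k$. It is \emph{marked} if $f^1_k+f^2_k>0$ or $\omega_k>\omega_*$. Let $\cS$ be the set of shared levels at distance more than $h$ from every marked level. Note that $\cS$ is determined by the pattern.

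\begin{lemma}\label{lem:geom}
Let $\ell\in\cS$.
\\ \quad {\rm (i)} If $\ell$ is not spoiled by $S^1$, then $\eta$ contains a point $y_\ell$ of sign $\xi^1_\ell$ with $2r_\ell\le|y_\ell|\le4r_\ell$.
\\ \quad {\rm (ii)} If $\ell$ is not spoiled by $S^2$, then stage $\ell$ of $S^2$ starts at a modulus less than $2r_\ell$.
\end{lemma}

\begin{proof}
The path $\eta$ starts at $0$ and ends at a modulus at least $r_n$. Let $y_\ell$ be its first point of modulus at least $2r_\ell$. Every step of $\eta$ is a step of $S^1$. By $(*)$ with $b=2r_\ell$, we have $|y_\ell|<4r_\ell$, and $y_\ell$ is visited in a stage $k$ with $|k-\ell|\le h$. The stages within distance $h$ of $\ell$ contain no flip, so $\sgn y_\ell=\xi^1_\ell$. Assertion (ii) is $(*)$ with $b=r_\ell$.
\end{proof}

\subsection{The contribution of one pattern}

Fix a pattern, so that $\cS$ is a deterministic set. To each stage of each walk we attach a factor $Z_k\ge1$. For $0\le k<n$, we put $Z_k=\mu^{2\rho_k+1}$ if the stage is irregular and $\rho_k\ge\dist(k,\cS)$, and $Z_k=1$ otherwise. For $k=-1$ and $k=n$, we put $Z_k=\mu^{2\rho_k+1}$. If $U$ is the number of levels of $\cS$ spoiled by the walk, then
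\begin{align}
\mu^U\le\prod_kZ_k. \label{eq:spoil}
\end{align}

\begin{lemma}\label{lem:Z}
The constants $B$ and $\omega_*$ can be chosen so that, for $0\le k<n$ and $r_k\le|w|<r_{k+1}$,
\begin{align}
Q_w[Z_k;Z_k>1]&\le\tfrac1{60}\,2^{-\dist(k,\cS)}, \label{eq:Z1}\\
Q_w[Z_k;\text{at least $j$ flips}]&\le C\omega_k^j,\qquad j=1,2. \label{eq:Z2}
\end{align}
\end{lemma}

\begin{proof}
In this proof $C_0$ denotes constants which do not depend on $B$ or $\omega_*$. Since $\mu^2\le B^{\theta/4}$, we have $Z_k\le C_0\Delta_k^{\theta/4}$. So \eqref{eq:Z2} follows from Lemma \ref{lem:Q} (ii). The same lemma gives, for $i\ge q$,
\begin{align}
Q_w[\Delta_k^{\theta/4};\Delta_k>B^i]\le C_0B^{2-3\theta i/4}\le C_0B^{-\theta i/4}. \label{eq:span}
\end{align}

Let $j=\dist(k,\cS)$. We may assume that $\cS$ is not empty, since otherwise $Z_k=1$. If $j>h$, then $Z_k>1$ forces $\Delta_k>B^{j-2}$, and $j-2\ge q$. The left hand side of \eqref{eq:Z1} is then at most $C_0B^{-\theta(j-2)/4}$.

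If $j\le h$, then $k$ is not marked, so $\omega_k\le\omega_*$. An irregular stage has a big step or has $\Delta_k>B^q$. By Lemma \ref{lem:Q} (ii) and \eqref{eq:span}, the left hand side of \eqref{eq:Z1} is at most $C_0B^2\omega_*+C_0/B$. As $h$ does not depend on $B$, it suffices to take first $B$ large and then $\omega_*$ small.
\end{proof}

Let $\Pi$ denote the right hand side of \eqref{eq:formula}, with the expectation restricted to the event that the walks have the fixed pattern. Put $\vartheta=\mu^{-1/2}<1$.

\begin{lemma}\label{lem:pattern}
We have
\begin{align*}
\Pi\le\frac{C\,\vartheta^{|\cS|}}{\sqrt{L(|z|)L(d)}}\prod_{k=0}^{n-1}(C\omega_k)^{f_k^1+f_k^2}.
\end{align*}
\end{lemma}

\begin{proof}
\underline{Insertion of the weights}. Let $\ell\in\cS$ be a level which is not spoiled by $S^1$, and let $y_\ell$ be as in Lemma \ref{lem:geom}. If stage $\ell$ of $S^2$ starts at a modulus less than $2r_\ell$, we put $Y_\ell=\mu$ when that stage avoids $y_\ell$, and $Y_\ell=0$ when it visits $y_\ell$. In all other cases, and at all other levels, we put $Y_\ell=1$.

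On the event in \eqref{eq:formula}, $S^2$ avoids $\eta$ from time $1$ to time $\sigma^2(n)$. Hence every $Y_\ell$ is at least $1$. By Lemma \ref{lem:geom}, $Y_\ell=\mu$ at each level of $\cS$ spoiled by neither walk. With \eqref{eq:spoil} we conclude that, on this event,
\begin{align}
1\le\mu^{-|\cS|}\prod_{k=-1}^nZ^1_k\prod_{k=-1}^{n-1}Z^2_k\prod_{k=0}^{n-1}Y_k. \label{eq:insert}
\end{align}
We insert \eqref{eq:insert} into $\Pi$ and use $G_{D\setminus\eta}(\zeta,\zeta)\le g(\zeta,\zeta)\le CA(|z|)$. Of the event in \eqref{eq:formula}, we keep only the conditions $\tau^1_D<T_0^{1,+}$, $\sigma^2(n)<T_0^{2,+}$ and $T^2_\zeta<\tau^2_D$.

\underline{The two ends}. For $|y|\ge r_n$ we claim that
\begin{align}
P_y(T_\zeta<\tau_D)&\le CV(y)/W(|z|), \label{eq:end2}\\
G_D(0,0)E_y[Z_n;\tau_D<T_0]&\le CV(y)/\sqrt{L(d)}. \label{eq:end1}
\end{align}
If $d=|z|$, then \eqref{eq:end2} is trivial. Otherwise we may assume by symmetry that $z>0$, so that $D\subset(-\infty,d)$ and $d-\zeta=R+1$. For $y\in D$, we apply \eqref{eq:Vharm} to the walk $d-S$ and obtain
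\begin{align*}
P_y(T_\zeta<\tau_D)\le V(d-y)/V(R+1).
\end{align*}
Since $d-y\le(B+1)|y|$, this gives \eqref{eq:end2}.

Next, $Z_n\le C(r_n/m')^\theta$. By \eqref{eq:layer}, the strong Markov property and Lemma \ref{lem:u}, the left hand side of \eqref{eq:end1} is at most
\begin{align*}
Cu(y)+C\sum_{s\le2r_n,\ s\text{ dyadic}}(r_n/s)^\theta\max_{|x|\le s}u(x)\le CA(|y|).
\end{align*}
This gives \eqref{eq:end1}, because $A(|y|)=W(|y|)/\sqrt{L(|y|)}$ and $L(|y|)\ge cL(d)$.

\underline{The stages $0,\dots,n-1$}. We condition on the whole of $S^1$, which fixes the points $y_\ell$. We integrate $S^2$ after time $\sigma^2(n)$ by \eqref{eq:end2}, and then integrate its stages in the order $n-1,\dots,0$. At each stage the weight $V$ of the end point is replaced by the weight $V$ of the starting point $w$, multiplied by a $Q_w$-expectation of $Y_kZ_k^2$.

An empty stage contributes $1$ if $f^2_k=0$, and $0$ otherwise. For a non-empty stage there are three cases.
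\begin{itemize}
\item If $f_k^2>0$, then $Y_k=1$. By \eqref{eq:Z2}, the factor is at most $C\omega_k^{f_k^2}$.
\item Suppose that $f^2_k=0$ and that $Y_k=1$ by definition. By Lemma \ref{lem:Q} (i) and \eqref{eq:Z1}, the factor is at most $1+2^{-\dist(k,\cS)}/60$.
\item In the remaining case $k\in\cS$, $|w|<2r_k$, and $w$ has the sign of $y_k$. A regular stage has no big step, and an irregular one has $Z^2_k>1$. By Lemma \ref{lem:Q} (iii) and \eqref{eq:Z1}, the factor is at most $\mu(3/4+1/60)<1$.
\end{itemize}
The first step contributes $E[V(X)Z_{-1};X\neq0]\le C$, by \eqref{eq:tails}.

The resulting bound does not depend on $S^1$. We now integrate $S^1$ in the same way, starting from \eqref{eq:end1}; only the first two cases occur. Since $\sum_k2^{-\dist(k,\cS)}\le3|\cS|$, we arrive at
\begin{align*}
\Pi\le\frac{CA(|z|)}{W(|z|)\sqrt{L(d)}}\,\mu^{-|\cS|}\,\e^{|\cS|/10}\prod_{k=0}^{n-1}(C\omega_k)^{f_k^1+f_k^2}.
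\end{align*}
It remains to note that $A/W=L^{-1/2}$ and $\e^{1/10}\le\mu^{1/2}$.
\end{proof}

\subsection{Summation over the patterns}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Put $\Omega=\sum_{k<n}\omega_k^2$ and $\chi_k=\xi^1_k\xi^2_k$. Each marked level removes at most $2h+1$ shared levels from $\cS$. Hence
\begin{align*}
\vartheta^{|\cS|}\le\vartheta^{\#\{k<n:\chi_k=1\}}\,C^{\#\{\text{marked levels}\}}.
\end{align*}
There are at most $\Omega/\omega_*^2$ levels with $\omega_k>\omega_*$. For the other marked levels, the factor $C$ is absorbed into $(C\omega_k)^{f^1_k+f^2_k}$.

We first sum over the patterns with a given sequence $\chi_0,\dots,\chi_n$. If $\chi_{k+1}=\chi_k$, then $f_k^1+f^2_k\ne1$. The possible choices at stage $k$ therefore have total weight at most $1+C\omega_k^2$. If $\chi_{k+1}\ne\chi_k$, then $f^1_k+f^2_k\ge1$, and the total weight is at most $C\omega_k$. By Lemmas \ref{lem:formula} and \ref{lem:pattern},
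\begin{align}
P(z\in\gamma_R)\le\frac{C\e^{C\Omega}}{\sqrt{L(|z|)L(d)}}\sum_\chi\vartheta^{\#\{k<n:\chi_k=1\}}\prod_{k:\chi_{k+1}\ne\chi_k}C\omega_k. \label{eq:chi}
\end{align}

A sequence $\chi$ is determined by its maximal runs of ones. A run $\{k+1,\dots,k'\}$ with $0\le k<k'<n$ has weight $C\omega_k\omega_{k'}\vartheta^{k'-k}$. There is at most one run containing $0$ and at most one containing $n$, and summing over their lengths gives a bounded factor. The sum in \eqref{eq:chi} is thus at most
\begin{align*}
C\prod_{0\le k<k'<n}\big(1+C\omega_k\omega_{k'}\vartheta^{k'-k}\big)\le C\e^{C\Omega},
\end{align*}
where we used $2\omega_k\omega_{k'}\le\omega_k^2+\omega_{k'}^2$.

Finally, the Cauchy--Schwarz inequality gives
\begin{align*}
\omega(r)^2\le Cr^{-2\theta}+C\sum_s\eps(s)^2\min\{s/r,r/s\}^\theta .
\end{align*}
We sum this over $r=r_1,\dots,r_n$, using $\eps(s)\le1$ for $s>r_n$. By \eqref{eq:Isum} we obtain $\Omega\le C(1+I(d))$, and the proposition follows.
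\end{proof}

\section{The lower bound}\label{sec:lower}

For the lower bound we let the two walks exchange sides at a prescribed set of scales.

\begin{proposition}\label{prop:lower}
If $C\le|z|\le cR$, then $P(z\in\gamma_R)\ge c\,\e^{cI(|z|)}/L(|z|)$.
\end{proposition}

\begin{proof}
For dyadic $s$, put $\eps'(s)=W(s)^2P(s<X\le2s)$, which is at most $1$. Let $s_*=32\max\{\Lambda,r_*\}$, and assume that $|z|\ge s_*$. A possibly empty set $\{s_1<\dots<s_m\}$ of dyadic numbers is called \emph{admissible} if $s_1\ge s_*$, $s_{i+1}\ge32s_i$ and $s_m\le|z|/32$. Given such a set, put $s_0=1$, $b_0=0$, and $b_i=s_i/4$ for $i\ge1$.

\underline{Exchanging sides}. We prescribe the following behavior for each walk. Its first step has length in $[1,\Lambda]$ and a prescribed sign. Then, for $i=0,\dots,m-1$ in turn, it keeps its sign and keeps its modulus in $(b_i,b_{i+1})$ until it makes a step in the direction of the origin of length in $(s_{i+1},2s_{i+1}]$. After that step it has the opposite sign, and its modulus lies in $(3s_{i+1}/4,2s_{i+1})$.

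At the beginning of part $i$, the distance $x$ of the modulus from $b_i$ satisfies $x\asymp s_i$ and $x\le r:=(b_{i+1}-b_i)/3$. Also $r\ge r_*$ and $r\asymp s_{i+1}$. By Lemma \ref{lem:interval}, the conditional probability of part $i$ is
\begin{align}
E_x[\tau_{(0,3r)}]\,P(s_{i+1}<X\le2s_{i+1})\ge c\,\eps'(s_{i+1})\frac{W(s_i)}{W(s_{i+1})}. \label{eq:leg}
\end{align}
We give the two walks opposite initial signs, chosen so that $S^2$ has the sign of $\zeta$ after its $m$ flips.

\underline{The last parts}. We next require that $S^2$ keeps its sign and hits $\zeta$ while its modulus stays in $(b_m,3|z|)$. We require that $S^1$ keeps its sign and hits the point $y$ of modulus $M|z|$ while its modulus stays in $(b_m,3M|z|)$. Here $M\ge4$ is an integer constant to be chosen, and we assume that $6M|z|\le R$. All the paths described so far then lie in $D$. By Lemma \ref{lem:interval}, each of the two requirements has conditional probability at least $c_MW(s_m)/W(|z|)$.

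Finally we require that $S^1$ goes on from $y$ and leaves $D$ without entering $J=[-3|z|,3|z|]$. By the strong Markov property, Lemma \ref{lem:u} and \eqref{eq:scaling},
\begin{align}
G_D(0,0)P_y(\tau_D<T_J)\ge u(y)-\max_{x\in J}u(x)\ge cA(M|z|)-CA(3|z|)\ge A(|z|), \label{eq:escape}
\end{align}
provided that $M$ is large enough. We fix such an $M$.

\underline{The contribution of one set}. On the event just described, neither walk returns to $0$. The two paths are disjoint after time $0$. Indeed, they lie on opposite sides in each of the successive ranges of moduli, and the final portion of $S^1$ avoids $J$, which contains the path of $S^2$. So the event in \eqref{eq:formula} occurs.

Moreover, $S^1$ avoids the interval $(\zeta-|z|/2,\zeta+|z|/2)$, which is contained in $D$. Hence $G_{D\setminus\eta}(\zeta,\zeta)\ge cA(|z|)$, by Lemma \ref{lem:a} (iv). We multiply this by \eqref{eq:escape} and by the probabilities of the other parts. The quotients in \eqref{eq:leg} telescope, so the event contributes to \eqref{eq:formula} at least
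\begin{align*}
c\,\frac{A(|z|)^2}{W(|z|)^2}\prod_{i=1}^mc\,\eps'(s_i)^2=\frac{c}{L(|z|)}\prod_{i=1}^mc\,\eps'(s_i)^2 .
\end{align*}

\underline{Summation}. Different admissible sets give disjoint events, because the lengths of the flips of $S^2$ before $T^2_\zeta$ determine the set. Divide the dyadic numbers $2^j\in[s_*,|z|/32]$ into five classes according to $j$ modulo $5$. Every subset of one class is admissible. We sum over the subsets of the class for which $\sum\eps'(s)^2$ is largest, and obtain
\begin{align}
P(z\in\gamma_R)\ge\frac c{L(|z|)}\exp\Big\{c\sum_{s_*\le s\le|z|/32}\eps'(s)^2\Big\}. \label{eq:lower}
\end{align}
By {\bf (A2)},
\begin{align*}
\eps(s)=2\sum_{j\ge0}\frac{W(s)^2}{W(2^js)^2}\,\eps'(2^js)\le2K\sum_{j\ge0}2^{-j}\eps'(2^js).
\end{align*}
The Cauchy--Schwarz inequality, the bound $\eps'\le1$ and \eqref{eq:Isum} now show that the sum in \eqref{eq:lower} is at least $cI(|z|)-C$.
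\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The lower bound is Proposition \ref{prop:lower}. The upper bound is Proposition \ref{prop:upper}, in which $d=|z|$ when $|z|\le R/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
We have $E|\gamma_R|=\sum_{|z|\le R}P(z\in\gamma_R)$. In Proposition \ref{prop:upper}, $d\le|z|$, and each value of $d$ is taken by at most four points $z$. Hence, by {\bf (A2)},
\begin{align*}
E|\gamma_R|\le1+C\e^{CI(R)}\sum_{d=1}^R\frac1{L(d)}\le C\frac{R}{L(R)}\e^{CI(R)}.
\end{align*}
For large $R$, the lower bound follows by summing Proposition \ref{prop:lower} over $cR/2\le z\le cR$. In this range $L(z)\le L(R)$ and $I(z)\ge I(R)-C$. For bounded $R$ it follows from $|\gamma_R|\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
The equivalence is immediate from Theorem \ref{thm:length}. If the variance is finite, then $L$ is bounded, and $I$ is bounded by \eqref{eq:logL} because $\eps^2\le\eps$. If $p$ is attracted to the normal law, then $\eps(x)\to0$. When in addition $L$ is unbounded, \eqref{eq:logL} gives $I(R)=o(\log L(R))$.
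\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:marginal} and \ref{cor:expansion}]
Let $3/2\le\alpha\le2$ and $M^{-1}\le|x|^{1+\alpha}p(x)\le M$ for $x\ne0$. In this proof the constants depend only on $M$. For $x\ge1$ we have
\begin{align*}
P(|X|>x)\asymp x^{-\alpha},\qquad L(x)\asymp L_0(x):=1+\int_1^xy^{1-\alpha}\d y .
\end{align*}
For $\lambda\ge1$,
\begin{align*}
L_0(\lambda x)\le\lambda^{2-\alpha}(1+\log\lambda)L_0(x)\le C\lambda^{3/4}L_0(x).
\end{align*}
Moreover $p(1)\ge1/M$. So {\bf (A)} holds with $\delta=3/4$ and with $K$ depending only on $M$.

If $\alpha=2$, then $L(x)\asymp1+\log x$ and $\eps(x)\asymp1/(1+\log x)$. Hence $I$ is bounded, and Corollary \ref{cor:marginal} follows from Theorems \ref{thm:one} and \ref{thm:length}.

If $\alpha<2$, then $\log L(R)/\log R\to2-\alpha$. Also $\eps(x)\asymp x^{2-\alpha}/L_0(x)$, and this quotient tends to $2-\alpha$. The upper and lower limits of $I(R)/\log R$ therefore lie between $c(2-\alpha)^2$ and $C(2-\alpha)^2$. Corollary \ref{cor:expansion} follows from Theorem \ref{thm:length}.
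\end{proof}

\end{document}
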